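# Stable autosolitons in saturable media with arbitrarily weak dispersion

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that the one-dimensional model of an optical medium with saturable gain and absorption, filtering and dispersion has asymptotically stable solitary pulses (autosolitons). To our knowledge, they were previously known in this model only from computations. The result holds for all sufficiently weak nonzero dispersion, and for every absorber that admits a pulse on a stable background. The stability region is a cusp that touches the purely dissipative limit at the Maxwell point, and both of its borders are found analytically. The proof applies to general bistable Ginzburg-Landau equations and covers all pulse widths from the saddle-node bifurcation to infinity. Stability is decided by the sign of one explicit coefficient. For the quintic equation, this answers a question raised by de Mottoni and Schatzman.

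## I. Introduction

Autosolitons are localized pulses whose amplitude and width are fixed by a balance of gain and loss. In optics, a standard setting for them is a lasing medium with a saturable absorber [1-3]. For such a medium with dispersion and filtering, Malomed, Vladimirov, Khodova and Rosanov [1] computed two coexisting pulses and the stability borders of one of them, at one absorber strength and one ratio of saturation intensities. Since a purely dissipative model has no stable pulses, it is natural to ask how much dispersion is needed, and for which absorbers.

More is known analytically about the quintic Ginzburg-Landau (GL) equation, for instance
$$E_z=E_{\tau\tau}+\left[-\tfrac3{16}+\mu+(1+i\varepsilon)|E|^2-|E|^4\right]E .\tag{1}$$
Stable pulses of the quintic equation were observed by Thual and Fauve [4]. Near the nonlinear Schrödinger limit, their spectrum was analyzed rigorously by Kapitula and Sandstede [5]. That limit needs a Kerr term, which the model of Ref. [1] lacks. With strong dissipation, stability is usually determined numerically; see Ref. [6] for a recent account.

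For small $\varepsilon$, Malomed and Nepomnyashchy [7] and Hakim, Jakobsen and Pomeau [8] described the pulse by formal asymptotics, as two fronts held apart by a phase gradient. We use their mechanism. The closest rigorous work is by de Mottoni and Schatzman [9], who treated quintic pulses with widths bounded by a power of $\ln(1/\varepsilon)$. They asked whether their branch joins the much wider pulses of Ref. [7], and pointed out that the stability of those pulses had not been analyzed.

Here we construct the branch up to infinite width and determine its stability, for a general bistable nonlinearity. The main new step is a sector estimate for the phase diffusion between the fronts, which is uniform in their separation. We also prove an inequality showing that the saturable model always satisfies the resulting stability criterion.

## II. The model

In the notation of Ref. [1], set $I_a=1$, $b=I_g/I_a$ and $\varepsilon=\pi/2-\theta$. The model is
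$$E_z=e^{i\varepsilon}E_{\tau\tau}+f(I)E,\qquad f=-1+\frac{g_0}{1+I/b}-\frac{a_0}{1+I},\qquad I=|E|^2 ,\tag{2}$$
with $a_0,b>0$. The ratio of dispersion to filtering is $\tan\varepsilon$.

A stable background requires $g_0<1+a_0$, which gives
$$f<\frac{I\,(a_0b-1-a_0-I)}{(1+I)(b+I)}.$$
Thus $f<0$ everywhere, $\int|E|^2d\tau$ decreases, and no autosoliton exists, unless
$$b>1+1/a_0 .\tag{3}$$
This is the only condition we impose on the absorber.

Equations (1) and (2) are special cases of
$$E_z=e^{i\varepsilon d}E_{\tau\tau}+[f(I,\mu)+i\varepsilon h(I)]E,\tag{4}$$
with real $d$ and smooth real $f,h$. We assume that $\mu=0$ is a Maxwell point. That is, at $\mu=0$ and for some $I_+>0$, the function $\Phi(I)=\int_0^If\,dI$ is negative on $(0,I_+)$, and
$$\begin{gathered}f(0)<0,\qquad f(I_+)=\Phi(I_+)=0,\\ \kappa^2\equiv-2I_+f'(I_+)>0,\qquad m\equiv\tfrac12\int_0^{I_+}\partial_\mu f\,dI>0 .\end{gathered}\tag{5}$$
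A shift of the propagation constant makes $h(I_+)=0$.

Let $r(x)$ be the front that rises from $0$ to $\sqrt{I_+}$, so that $r'^2=-\Phi(r^2)$. With $\mu=0$, define
$$n(x)=\int_{-\infty}^xr^2dx,\qquad J(x)=\int_{-\infty}^x\left[d\,f(r^2)-h(r^2)\right]r^2dx,\qquad J_*=J(\infty),\tag{6}$$
$$\begin{gathered}K_0=\int_{-\infty}^{\infty}\frac{J^2r'}{r^3}dx-\frac d2\int_0^{I_+}h\,dI,\qquad K_1=\frac{d\,I_+}{2}+2\int_{-\infty}^{\infty}\frac{Jn\,r'}{r^3}dx,\\ B=\frac{\kappa J_*K_1}{mI_+}.\end{gathered}\tag{7}$$
The sign of $B$ will decide stability.

For Eq. (2) we have $d=1$, $h=0$ and $\mu=g_0-g_M$, where
$$g_M=\min_{I>0}\frac{I+a_0\ln(1+I)}{b\ln(1+I/b)} .\tag{8}$$
The quotient starts at $1+a_0$, initially decreases by (3), and tends to infinity. Its minimum is therefore attained at some $I_+>0$, and $g_M<1+a_0$. At $g_0=g_M$ this gives $f(0)<0$ and $f(I_+)=\Phi(I_+)=0$.

Because $(b+I)/(1+I)$ is decreasing, $f'$ changes sign at most once, from plus to minus. Since $f$ is positive somewhere in $(0,I_+)$, the change occurs inside this interval. Hence $\Phi<0$ there and (5) holds, with $m=(b/2)\ln(1+I_+/b)$.

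We now show that $B>0$ for Eq. (2). Integration by parts gives $J=S-rr'$, where $S=\int_{-\infty}^xr'^2dx$. In particular $J_*=\sigma\equiv\int_{-\infty}^\infty r'^2dx>0$.

The function $If-\Phi$ vanishes at $0$ and $I_+$, and its derivative is $If'$, so it is positive in between. Consequently $(r'/r)^2=-\Phi/I$ decreases along the front, and
$$n\le \frac{r}{r'}\int_{-\infty}^xrr'dx=\frac{r^3}{2r'}.$$
The Cauchy-Schwarz inequality gives $Sn\ge r^4/4$. Therefore
$$K_1=\frac{I_+}2+2\int\frac{Sn\,r'}{r^3}dx-2\int\frac{n\,r'^2}{r^2}dx\ \ge\ \frac{I_+}2+\frac{I_+}4-\frac{I_+}2 ,\tag{9}$$
and so $B\ge\kappa\sigma/(4m)>0$. Clearly $K_0>0$ as well.

## III. Autosolitons and their stability at weak dispersion

We call an autosoliton *stable* if every solution that starts sufficiently close to it in $H^1(\mathbb R)$ converges, exponentially in $z$, to a copy of it shifted in position and phase.

**Theorem.** *Let the above assumptions hold and $B\ne0$. There exist $\ell_0,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, Eq. (4) has a smooth branch of even, nodeless, exponentially localized autosolitons, labeled by $\ell\in[\ell_0,\infty)$. They have half-width $L=(\ell/\kappa)[1+o(1)]$ and exist at $\mu=G(\ell)$, where*
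$$G(\ell)=\frac{K_0}{m}\varepsilon^2+Ae^{-2\ell}[1+o(1)]-\frac{B\varepsilon^2}{\ell}[1+o(1)]+O(\varepsilon^4)\tag{10}$$
*and $A>0$ is a constant.*

*(a) Let $B>0$. Then $G$ has exactly one critical point, a nondegenerate minimum $\mu_{SN}$ at $\ell_*=\ln(1/\varepsilon)+\ln\ln(1/\varepsilon)+O(1)$. Beyond it, $G$ increases to a limit $\mu_T$, and*
$$\mu_T=\frac{K_0}{m}\varepsilon^2+O(\varepsilon^4),\qquad \mu_T-\mu_{SN}=\frac{B\varepsilon^2}{\ln(1/\varepsilon)}[1+o(1)].\tag{11}$$
*For $\ell<\ell_*$ the autosoliton has exactly one unstable eigenvalue, which is real and has a symmetric eigenmode. For every $\ell>\ell_*$ it is stable.*

*(b) Let $B<0$. Then every autosoliton of the branch has a positive eigenvalue.*

Here $o(1)$ means a quantity that vanishes as $\varepsilon\to0$ and $\ell\to\infty$, with no relation assumed between these limits. In the eigenvalue problem we also let the growth rate $\gamma$ tend to zero.

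In the proof we first fix a small number $\delta$, then take $\ell_0$ large, and finally take $\varepsilon_0$ small. Constants may depend on $\delta$, except in estimates that display it. The letters $c,C$ denote positive constants, $\asymp$ denotes two-sided bounds, and "smooth" means $C^N$ for a large fixed $N$.

### A. Stationary equations

Put $E=e^{i\varepsilon\omega z}\rho(x)e^{i\varphi(x)}$ with $x=\tau+\mathrm{const}$, and let
$$p=\rho',\qquad j=\rho^2\varphi'/\varepsilon,\qquad \eta=\varepsilon^2,\qquad \nu=(\eta,\mu,\omega).$$
Define real $F,H$ by $F+i\varepsilon H=e^{-i\varepsilon d}[f+i\varepsilon(h-\omega)]$. Both are smooth in $\nu$. At $\eta=0$,
$$F=f,\qquad H=h-d\,f-\omega,\qquad \partial_\eta F=d\,(h-\omega)-d^2f/2 .$$
Equation (4) becomes
$$\rho'=p,\qquad p'=\eta j^2/\rho^3-F\rho,\qquad j'=-H\rho^2 .\tag{12}$$
This system is reversible under the reflection $(x,p,j)\to-(x,p,j)$.

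In the variables $(\rho,p/\rho,j/\rho^2)$, the zero background with $p/\rho>0$ is a saddle with one unstable direction. Hence there is one orbit $X(x;\nu)$ leaving it, which we call the tail orbit. It is smooth in $\nu$, and at $\eta=\mu=0$ it is $\rho=r$, $j=J+\omega n$. It gives an even autosoliton if it reaches the line $p=j=0$.

At $\nu=0$, the line $\rho=\sqrt{I_+}$, $p=0$ consists of equilibria with transverse exponents $\pm\kappa$. Near it we replace $j^2$ in (12) by an even periodic function equal to $j^2$ for $|j|\le|J_*|+2$. We check below that our solutions stay in this range.

The line is now a compact normally hyperbolic circle. By Fenichel's theory [10], the circle, its stable and unstable manifolds, and their strong fibrations persist uniquely and depend smoothly on $\nu$. By uniqueness, the reflection exchanges the stable and unstable objects.

We introduce adapted coordinates as follows. Let $s_0,u_0=(\sqrt{I_+}-\rho\pm p/\kappa)/2$, and write the stable manifold as $u_0=\Xi(s_0,j,\nu)$. Put $u=u_0-\Xi$, and let $s$ be the mirror image of $u$. Let $y^s(s,j)$ and $y^u(u,j)$ be the $j$-coordinates of the base points of the stable and unstable fibers, and put $y=y^s+y^u-j$. Then
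$$s'=-\Lambda_ss,\qquad u'=\Lambda_uu,\qquad y'=w(y,\nu)+su\beta ,\tag{13}$$
where $\Lambda_{s,u}$ and $\beta$ are smooth bounded functions. The reflection acts as $(s,u,y)\to(u,s,-y)$.

At $\eta=0$ the first two equations in (12) contain neither $j$ nor $\omega$. This has three consequences:

- The derivatives of $\Lambda_{s,u}$ in $y$ and $\omega$ are $O(\eta)$, and so are the derivatives of $w$ in $y$.
- $\Lambda_u/\Lambda_s=1+O(|s|+|u|+\eta)$, and $\Lambda_{s,u}=\kappa$ at $s=u=0$, $\nu=0$.
- The quantity $v\equiv w(0,\nu)$ equals $I_+\omega$ at $\eta=\mu=0$.

Choose the origin of $x$ so that the tail orbit enters this neighborhood at $x=0$, at the point $(s,u,y)=(\delta,U(\nu),Y(\nu))$. Then $U(0)=0$ and $Y(0)=J_*$.

At $\eta=0$ the energy $p^2/2+\frac12\int_0^{\rho^2}f\,dI$ is conserved and vanishes on the tail orbit. It lies below its saddle value $m\mu+O(\mu^2)$ by $[2\kappa^2+O(\delta+|\mu|)]su$. So at $\eta=0$, $U$ depends on $\mu$ alone and $\partial_\mu U>0$. We may therefore use $(\eta,U,v)$ as parameters, with
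$$\mu=\mu_0(U)+\eta\,\mu_1(\eta,U,v),\qquad\mu_0(0)=0,\quad\mu_0'(0)>0 .\tag{14}$$

To compute $\mu_1$, we use the following exact consequence of (12):
$$\frac{p^2}2+\frac12\int_0^{\rho^2}F\,dI=\eta\int_{-\infty}^x\frac{j^2p}{\rho^3}dx .$$
Take $U=0$, a small fixed $\omega\neq0$, and $x=|\omega|^{-1/2}$, where $j$ is still in the unmodified range. Differentiate in $\eta$ at $\eta=0$.

The orbit lies on the stable manifold, where $\partial_\eta\rho$ and $\partial_\eta p$ grow at most polynomially in $x$. They enter multiplied by $f(r^2)$ and $r'$, which are exponentially small. Hence
$$m\,\partial_\eta\mu+\frac d2\int_0^{I_+}(h-\omega)\,dI=\int_{-\infty}^\infty\frac{(J+\omega n)^2r'}{r^3}dx+O(\omega^2).$$
Comparison with (7) gives
$$\mu_1(0)=K_0/m,\qquad\partial_v\mu_1(0)=K_1/(mI_+).\tag{15}$$

### B. The autosoliton branch

Start from the symmetric point $s=u=\delta e^{-\ell}$, $y=0$, and integrate (13) backward until $s=\delta$. With $\xi=\ln(\delta/s)$ and $\chi=\ln(u/\delta)$, the problem is
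$$\frac{d\chi}{d\xi}=\frac{\Lambda_u}{\Lambda_s},\qquad\frac{dy}{d\xi}=\frac{w+su\beta}{\Lambda_s},\qquad\chi(\ell)=-\ell,\quad y(\ell)=0 .\tag{16}$$
The length of this passage is $L=\int_0^\ell d\xi/\Lambda_s$. We obtain an autosoliton centered at $x=L$ when
$$U=\delta e^{\chi(0)},\qquad Y=y(0).\tag{17}$$

Since $3/4\le\Lambda_u/\Lambda_s\le5/4$, we have $u\le\delta e^{-\ell}$ throughout and $\chi(0)\le-7\ell/4$. The right-hand sides in (16) have $\chi$-derivatives $O(e^{-\ell})$ and $y$-derivatives $O(\eta+e^{-\ell})$. By Gronwall's inequality, the first and second derivatives of $\chi$ and $y$ with respect to $(\ell,U,v)$ are bounded by a factor of the form
$$M=C\ell^Ce^{C\eta\ell}.$$
The constants in $M$ may change from line to line. Note that $Me^{-c\ell}=o(1)$ for any fixed $c>0$.

The first equation in (17) is therefore a contraction. It determines $U>0$, which is $O(e^{-\ell})$ together with its derivatives.

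Substitute this $U$ into the second equation. Variation of constants in (16) gives
$$-\partial_vy(0)\ge c\int_0^\ell e^{-C\eta\xi}d\xi-o(1),$$
which is large, whereas $\partial_vY$ is bounded. Also $w=v+O(\eta)$ gives $y(0)=-[v+O(\eta+e^{-\ell})]L$. Thus $y(0)-Y$ is strictly decreasing in $v$ and changes sign on a fixed small interval. Its unique root is nondegenerate and satisfies
$$v=-\frac{\kappa J_*}{\ell}[1+o(1)]+O(\eta).\tag{18}$$

Dropping $su\beta$ from the $y$-equation changes $y$ by $O(Me^{-\ell})$. What remains is a time-changed autonomous scalar equation, whose solution is monotone. So $y$ runs from $J_*$ to $0$ up to $o(1)$, and the modification of (12) is not felt. The direction of this motion fixes the sign of $v$. The bound $|w|\le|v|+C\eta|y|$ and Gronwall's inequality give $|Y|\le M(|v|+e^{-\ell})$. Hence
$$vJ_*<0,\qquad|v|\ge1/M .\tag{19}$$

For $\ell\le\eta^{-1/2}$ we have $\chi(0)=-2\ell+\mathrm{const}+o(1)$. For larger $\ell$, both $U$ and $e^{-2\ell}$ are $O(\eta^2)$. Equations (14), (15) and (18) now give (10).

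From here on we distinguish two ranges of $\ell$:
$$\text{range I: }\ \eta\le e^{-\ell/2},\qquad\qquad\text{range II: }\ \eta\ge e^{-\ell/2}.$$

In range I, $M$ is polynomial in $\ell$. Setting $\eta=u=0$ on the right-hand sides of (16) changes the solution and its first two derivatives by $O(e^{-\ell/3})$. The remaining right-hand sides are independent of $\chi$ and $y$, so they can be integrated directly. Equations (17) become
$$U=U_0e^{-2\ell}[1+O(e^{-\ell/3})],\qquad Y|_{\eta=U=0}+v\,(\ell/\kappa+c_1)=O(e^{-\ell/3}),$$
with constants $U_0>0$ and $c_1$. The error bounds also hold for two derivatives in $(\ell,v)$.

It follows that $dv/d\ell=\kappa J_*\ell^{-2}[1+o(1)]$ and $d^2v/d\ell^2=O(\ell^{-3})$. Therefore
$$\begin{aligned}G'&=-2Ae^{-2\ell}[1+o(1)]+B\eta\ell^{-2}[1+o(1)],\\ G''&=4Ae^{-2\ell}[1+o(1)]+O(\eta\ell^{-3}).\end{aligned}\tag{20}$$
If $B>0$, then $G'<0$ at $\ell_0$, $G'>0$ at the end of range I, and $G''>0$ at every zero of $G'$. So $G$ has exactly one critical point $\ell_*$ in range I. It satisfies $e^{-2\ell_*}\asymp\eta/\ell_*^2$, which gives the stated asymptotics of $\ell_*$.

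### C. The linearized problem

Consider perturbations proportional to $e^{\gamma z}$. The linearized operator is sectorial, and its essential spectrum lies in $\mathrm{Re}\,\gamma\le f(0,\mu)<0$.

First we show that *every eigenvalue with $\mathrm{Re}\,\gamma\ge0$ is $o(1)$*. Both $\varphi'$ and $\varphi''$ are uniformly $O(\varepsilon)$. After the factor $e^{i\varphi}$ is removed, the operator is
$$\mathrm{diag}\left(\partial^2+f+2If',\ \partial^2+f\right)\big|_{I=\rho^2}$$
plus terms whose quadratic form is $O(\varepsilon)$ in the $H^1$ norm.

At the front $r$, both diagonal entries are nonpositive, since they annihilate the positive functions $r'$ and $r$. Moreover $\rho=r+o(1)$ uniformly for $x\le3L/2$, and symmetrically on the other side. A quadratic partition of unity with derivatives $O(1/L)$ then bounds both entries at $\rho$ from above by $o(1)$.

Now take the scalar product of the eigenvalue equation with a normalized eigenmode. The real part bounds the $H^1$ norm of the eigenmode, and then gives $\mathrm{Re}\,\gamma=o(1)$. The imaginary part gives $\mathrm{Im}\,\gamma=O(\varepsilon)$.

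To study small $\gamma$, let $\rho_1,p_1,j_1$ and $\varepsilon\psi$ be the perturbations of $\rho,p,j$ and $\varphi$, and put $\omega_1=\gamma\psi$. A $z$-dependent phase enters (12) as a local shift of $\omega$. Thus $(\rho_1,p_1,j_1,\omega_1)$ obeys the variational system of (12), supplemented by $\omega'=0$, with the additional term
$$\gamma\left(0,\ \ \rho_1\cos\varepsilon d,\ \ -\rho\rho_1\frac{\sin\varepsilon d}{\varepsilon},\ \ \frac{j_1}{\rho^2}-\frac{2j\rho_1}{\rho^3}\right).\tag{21}$$

In the variables used above for the tail, together with $\psi$, the linearized problem has coefficients that are smooth in $\nu$ and converge exponentially as $x\to-\infty$. Two limiting exponents are near zero, and two are near $-2\sqrt{-f(0)}$. The first pair gives the square-integrable solutions. These have a basis that is analytic in $\gamma$, smooth in $\nu$, and reduces at $\gamma=0$ to the translation and phase modes.

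Symmetric eigenmodes satisfy $p_1=j_1=0$ at $x=L$. Antisymmetric ones satisfy $\rho_1=\psi=0$ there. The determinants of these conditions on the basis are the two Evans functions. Their zeros are the eigenvalues, and the order of a zero is the algebraic multiplicity [11].

Pass from $\psi$ to $\omega_1$, and divide the second basis solution by $\gamma$. This gives a plane of solutions, the *left plane*, which is analytic at $\gamma=0$ and is spanned there by $(X',0)$ and $(\partial_\omega X,1)$. The antisymmetric determinant is unchanged. The symmetric determinant is divided by $\gamma$, which removes the phase mode.

### D. Separation of the phase diffusion

On $[0,2L]$ we use the coordinates $(s,u,y,\omega)$ and call the perturbation $W=(W_s,W_u,W_y,W_\omega)$. Then
$$W'=(\mathcal A+\gamma\mathcal B)W,$$
where $\mathcal A$ is the Jacobian of (13) supplemented by $\omega'=0$. The matrix $\mathcal B$ is bounded, and (21) gives $\mathcal B_{\omega y}=1/I_++O(\delta+|\nu|)$.

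Write $\mathcal A+\gamma\mathcal B=\mathcal A_0+\mathcal P$, where
$$\mathcal A_0=\mathrm{diag}(-\kappa,\kappa)\oplus\begin{pmatrix}0&I_+\\0&0\end{pmatrix},\qquad\mathcal P=O(\delta+|\nu|+|\gamma|).$$
Extend $\mathcal P$ by zero outside $[0,2L]$. We use the three blocks $s$, $u$ and $c=(y,\omega)$.

The substitution $W=(1+T)V$, with $T$ off-block-diagonal, decouples these blocks (cf. Ref. [12]). It gives $V'=\mathcal DV$ with $\mathcal D=\mathcal A_0+[\mathcal P(1+T)]_{\rm diag}$, provided that
$$T'=[\mathcal A_0,T]+[\mathcal P(1+T)]_{\rm off}-T\,[\mathcal P(1+T)]_{\rm diag}.$$
The commutator with $\mathcal A_0$ is hyperbolic on off-diagonal matrices. By contraction, this equation has a unique small bounded solution $T=O(\delta+|\nu|+|\gamma|)$. It has the following properties.

(i) $T$ is real for real $\gamma$, and is analytic and bounded in a disc independent of $\delta$ and $L$.

(ii) By uniqueness, $T$ respects the reflection about $x=L$. So the conditions at $x=L$ are $V_u=V_s$, $V_y=0$ for symmetric modes, and $V_u=-V_s$, $V_\omega=0$ for antisymmetric ones.

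(iii) Boundedness on $x<0$, where $\mathcal P=0$, forces $T_{su}=T_{sc}=T_{cu}=0$ at $x=0$.

(iv) At $\gamma=0$ the component $W_\omega$ is constant, so it vanishes on decaying solutions. Thus $T_{\omega s}=T_{\omega u}=0$ at $\gamma=0$.

(v) At $\gamma=0$ and $x=0$ we have $T_{uc}=o(\eta)$.

To prove (v), take a solution with $V_s=V_u=0$. Its slow part obeys $|V_c(x)|\le Ce^{\kappa|x-x'|/4}|V_c(x')|$. Its components $W_s,W_u$ solve a hyperbolic system forced by $O(\eta)|V_c|$, so they are $O(\eta)|V_c|$. By (13), the $u$-equation then reads
$$W_u'=\mathcal A_{uu}W_u+O(\eta u)|V_c|,$$
with forcing only on $[0,2L]$. Integrate from $+\infty$, using $\mathcal A_{uu}\ge3\kappa/4$ and $u\le\delta e^{-3\kappa(2L-x)/4}$. This gives $T_{uc}(0)=O(\eta e^{-\kappa L})$.

For the fast blocks, define
$$R(\gamma)=\exp\left[-\int_0^L(\mathcal D_{uu}-\mathcal D_{ss})\,dx\right],\qquad R_0=R(0).$$
The conditions at $x=L$ give $V_u=\pm RV_s$ at $x=0$. The function $R$ is analytic and $O(e^{-\kappa L})$, so $R=R_0+o(1)\gamma$. At $\gamma=0$ the integrand is $\Lambda_u+\Lambda_s+O(s+u)$, and hence $R_0\asymp U$.

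The slow block has the form
$$\begin{aligned}V_y'&=[q+O(\gamma)]V_y+I_+(1+\zeta_1)V_\omega,\\ V_\omega'&=\gamma I_+^{-1}(1+\zeta_2)V_y+O(\gamma)V_\omega .\end{aligned}\tag{22}$$
Here $|\zeta_{1,2}|\le1/8$. The function $q(x)$ is the value of $\mathcal D_{yy}$ at $\gamma=0$. It is real and is $O(\eta+s+u)$.

For symmetric modes put $V_y=-I_+Z_sV_\omega$. For antisymmetric modes put $V_\omega=-\gamma Z_aV_y/I_+$. In the variable $t=L-x$, both $Z_s$ and $Z_a$ solve a problem of the form
$$\frac{dZ}{dt}=1+\zeta+[\mp q+O(\gamma)]Z-\gamma(1+\zeta')Z^2,\qquad Z|_{t=0}=0,\qquad|\zeta|,|\zeta'|\le\tfrac18 .\tag{23}$$

**Lemma.** *Let $\gamma$ be small and $\vartheta=\arg\gamma\in[0,\pi/2]$. Then $Z$ is finite and nonzero for $0<t\le L$, and*
$$-\vartheta-\pi/8\le\arg Z\le\pi/8 .$$
*At $x=0$, both $1/Z$ and $\gamma Z$ are $o(1)$.*

*Proof.* The solution initially enters the sector. The real term $\mp qZ$ does not change $\arg Z$. Since $\sin(\pi/8)-1/8>1/4$, for $\gamma\ne0$ the inward angular velocity on either boundary ray is at least
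$$\tfrac14\left(|Z|^{-1}+|\gamma Z|\right)-C|\gamma|\ \ge\ \tfrac12|\gamma|^{1/2}-C|\gamma|>0 .$$
So $Z$ cannot cross these rays.

Inside the sector, $Q=\mathrm{Re}(e^{i\vartheta/2}Z)$ is comparable to $|Z|$, and
$$dQ/dt\ge\tfrac12-|q|Q-C|\gamma|(1+Q^2).$$
Hence $Z$ cannot return to zero.

Fix any $N$. Eventually $L>N$, $\int_0^N|q|\,dx\le1$ and $C|\gamma|(1+N^2)\le1/6$. On the last interval of length $N$, the quantity $Q\exp\int_{L-N}^t|q|\,dt$ then grows at a rate of at least $1/3$ while it is below $N$. So $Q\ge N/(3e)$ at $x=0$, which proves $1/Z=o(1)$.

The function $1/(\gamma Z)$ lies in the same sector and solves an equation of the same form. The same argument shows that $Z$ cannot become infinite and that $\gamma Z=o(1)$. For $\gamma=0$ the equation is real and linear, $Z>0$, and the lower bound holds as before. ∎

The lemma places no restriction on $\gamma L^2$ or $\eta L$. This is what allows us to treat all widths at once.

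### E. Symmetric and antisymmetric eigenmodes

From now on $Z_s$ and $Z_a$ denote the values at $x=0$. At that point the left plane is a graph,
$$V_u=P_{11}V_s+P_{12}V_\omega,\qquad V_y=P_{21}V_s+P_{22}V_\omega .\tag{24}$$
The $P_{ik}$ are bounded and analytic in a fixed disc. Indeed, by (iii) and (iv), the two spanning solutions at $\gamma=0$ have $(V_s,V_\omega)=(-\Lambda_s\delta,0)$ and $(0,1)$. We use these two exact solutions to evaluate the coefficients.

*The translation mode* has $V_\omega=0$ and is antisymmetric, so $P_{11}(0)=-R_0$. At the center it has $V_y(L)=v[1+O(\delta+|\nu|)]+O(e^{-\ell})$. By (22),
$$P_{21}(0)=-\frac{V_y(L)}{\Lambda_s\delta}\exp\left(-\int_0^Lq\,dx\right).$$
By (19), $P_{21}(0)$ has the sign of $J_*$ and modulus at least $1/M$. In range I its modulus is $\asymp1/\ell$. Direct evaluation at $x=0$ also gives $P_{21}(0)=y'(0)/s'(0)-T_{ys}=O(\delta)+o(1)$.

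*The second solution* is $W=(0,\partial_\omega U,\partial_\omega Y,1)$ at $x=0$. By (iii), (v), (14) and (15),
$$P_{12}(0)=\partial_\omega U+o(\eta)=-\frac{\eta K_1}{m\mu_0'(0)}[1+o(1)].$$
Put $\Pi=-P_{12}(0)P_{21}(0)$. We have shown that
$$\operatorname{sign}\Pi=\operatorname{sign}B,\qquad \eta/M\le|\Pi|\le C\eta,\qquad|\Pi|\asymp\eta/\ell\ \text{ in range I}.\tag{25}$$

We also need the real number $k=\partial_\gamma P_{11}(0)$. Let $P^0$ be the analogue of $P$ in the variables $W$. By (iii),
$$P_{11}=P^0_{11}+P^0_{12}T_{\omega s}-T_{us}-T_{uy}P_{21}.$$
At $\gamma=0$ the factors $P^0_{12}$, $T_{\omega s}$ and $T_{uy}$ are $o(1)$, and $P_{21}=O(\delta)+o(1)$. With (i), this shows that $k-\partial_\gamma P^0_{11}(0)$ is bounded independently of $\delta$.

At $\nu=0$ the amplitude perturbation solves $\rho_1''+(f+2If')\rho_1=\gamma\rho_1$. For the solution $\rho_1=r'+O(\gamma)$, this gives
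$$r'p_1-r''\rho_1=\gamma\int_{-\infty}^0r'^2dx+O(\gamma^2)\qquad\text{at }x=0 .$$
The left side equals $2\kappa[1+O(\delta)]s'W_u$, and $W_s=s'+O(\gamma)$. Therefore
$$\partial_\gamma P^0_{11}(0)=\frac{\int_{-\infty}^\infty r'^2dx}{2\kappa^3\delta^2}[1+O(\delta)]+o(1).$$
Our choice of a small $\delta$ thus makes $k\ge1$, and
$$P_{11}=-R_0+k\gamma+O(\gamma^2).\tag{26}$$

We now match (24) to the conditions coming from the center. Up to nonvanishing factors, the two determinants are
$$\begin{aligned}\Delta_a&=(P_{11}+R)\left(1+\frac{\gamma Z_aP_{22}}{I_+}\right)-\frac{\gamma Z_aP_{12}P_{21}}{I_+}\\&=\gamma\left\{k[1+o(1)]+\frac{\Pi Z_a}{I_+}\right\},\end{aligned}\tag{27}$$
$$\begin{aligned}\Delta_s&=P_{11}-R-\frac{P_{12}P_{21}}{P_{22}+I_+Z_s}\\&=k\gamma[1+o(1)]-2R_0+\frac{\Pi}{I_+Z_s}[1+o(1)].\end{aligned}\tag{28}$$
The $O(\gamma)$ part of $P_{12}P_{21}$ has been absorbed by means of the lemma. Since the spectrum is symmetric under conjugation, we may take $\mathrm{Im}\,\gamma\ge0$.

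Note that
$$\Delta_s(0)=0\iff G'(\ell)=0 .\tag{29}$$
Indeed, the nondegeneracy of (17) means that the family of tail orbits meets the line $p=j=0$ transversally. So the tangent to the branch spans the kernel of the conditions $p=j=0$ linearized in $(L,\mu,\omega)$. Its $\mu$-component vanishes exactly when a nonzero combination of $X'$ and $\partial_\omega X$ satisfies the symmetric conditions.

**The case $B<0$.** Here $\Pi<0$, so $\Delta_s(0)<0$. On the other hand, $\Delta_s>0$ at a fixed small $\gamma>0$. There is a positive root in between, which proves part (b).

**Antisymmetric modes for $B>0$.** Now $\Pi>0$ and $|\arg Z_a|\le5\pi/8$, so the braces in (27) cannot vanish. The simple translational zero is the only antisymmetric eigenvalue with $\mathrm{Re}\,\gamma\ge0$.

**Symmetric modes for $B>0$.** By the lemma, the angle between the first and last terms of (28) is at most $5\pi/8+o(1)$. These terms therefore cannot nearly cancel. Any root with $\mathrm{Re}\,\gamma\ge0$ satisfies
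$$|\gamma|+\Pi/|Z_s|\le CR_0=O(e^{-\ell}).\tag{30}$$

In range II, the smallness of $\gamma$ in (30) and Gronwall's inequality for (23) give $|Z_s|\le M$. Then (25) yields $\Pi/|Z_s|\ge e^{-\ell/2}/M$, which contradicts (30). So there are no such roots, not even at $\gamma=0$. By (29) and continuity, $G'>0$ throughout range II.

In range I, consider the whole disc $|\gamma|\le\ell^{-3}$. There $|\gamma|L^2=o(1)$, so (23) shows that $Z_s$ is analytic and $|Z_s|\asymp\ell$. The fraction in the first line of (28) is $O(\ell^{-4})$. By Cauchy's estimate, $\partial_\gamma\Delta_s=k+o(1)$ in the disc of half the radius.

Since $\Delta_s(0)=o(\ell^{-3})$, this smaller disc contains exactly one root. The root is simple and real, and its sign is opposite to that of $\Delta_s(0)$. By (30), no other root has $\mathrm{Re}\,\gamma\ge0$.

Finally, $R_0\asymp e^{-2\ell}$ and $\Pi/Z_s\asymp\eta/\ell^2$ at $\gamma=0$. So $\Delta_s(0)$ is negative at $\ell_0$ and positive at the end of range I. By (29), it vanishes only at $\ell_*$. The root is therefore positive for $\ell<\ell_*$ and negative for $\ell>\ell_*$.

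**Nonlinear stability.** For $\ell>\ell_*$, zero is a semisimple double eigenvalue generated by translation and phase rotation. The rest of the spectrum lies in a half-plane $\mathrm{Re}\,\gamma\le-c(\varepsilon,\ell)<0$.

We use the following standard theorem for semilinear parabolic equations [13]. Suppose that the tangent space of a manifold of equilibria is the kernel of the linearization, that zero is semisimple, and that the remaining spectrum lies strictly to the left of the imaginary axis. Then nearby solutions converge exponentially to a point of the manifold. Applied in $H^1(\mathbb R)$, in the rotating frame, this gives stability.

The function $G$ is bounded and increases for $\ell>\ell_*$, so it has a limit $\mu_T$. Equation (11) follows from (10) and the value of $\ell_*$. This completes the proof of the theorem. ∎

### F. Stability borders

Combining the theorem with (9) gives the result for the saturable model.

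**Corollary.** *Let $a_0>0$ and $b>1+1/a_0$. For every sufficiently small $\varepsilon=\pi/2-\theta>0$ and every $g_0\in(g_{SN},g_T)$, the branch contains exactly two autosolitons of Eq. (2). The wider one is stable and the narrower one is unstable. The borders are*
$$g_T=g_M+\frac{K_0}{m}\varepsilon^2+O(\varepsilon^4),\qquad g_{SN}=g_T-\frac{B\varepsilon^2}{\ln(1/\varepsilon)}[1+o(1)],\tag{31}$$
*with $K_0>0$ and $B\ge\kappa\sigma/(4m)$.*

At $g_{SN}$ the two pulses merge. At $g_T$ the width of the stable pulse diverges, as on the border called T in Ref. [1]. The antisymmetric and Hopf instabilities found there do not occur on this branch at small $\varepsilon$.

For the quintic equation (1), we have $d=0$, $h=I-3/4$, $I_+=3/4$, $\kappa=\sqrt3/2$ and $m=3/8$. The functions in (6) are $J=\kappa r^2$ and $n=-\kappa\ln(1-r^2/I_+)$. This gives
$$K_0/m=3/4,\qquad K_1=\pi^2/8,\qquad B=\pi^2/4 .$$
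The value $\mu_T\simeq3\varepsilon^2/4$ agrees with the exact standing front given in Ref. [9]. For $\ln(1/\varepsilon)\ll\ell\ll\varepsilon^{-2}$, Eq. (10) proves the law $L\propto\varepsilon^2/(\mu_T-\mu)$ of Ref. [7]. Thus the logarithmically wide pulses and those of Ref. [7] lie on one branch, and all pulses beyond its fold are stable.

We differ from Ref. [9] on one point. Put $\varepsilon_1=(4\mu/3)^{1/2}$ and $\Lambda=\frac12\ln(1/\varepsilon_1)$. Equation (11) places the change of stability at
$$\varepsilon=\varepsilon_1\left[1+\frac{\pi^2}{12\Lambda}+o(\Lambda^{-1})\right],$$
whereas Ref. [9] states $\varepsilon\simeq\varepsilon_1[1-\pi^2/(48\Lambda^2)]$. Their value is exactly what (10) gives if the term $B\varepsilon^2/\ell$ is kept in the condition $G'=0$ but omitted from $G$ itself. That term is the larger correction, and it puts the stable pulses on the side $\mu<\mu_T$, as in Ref. [7].

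## IV. Conclusion

We have proved that arbitrarily weak dispersion stabilizes autosolitons in a medium with saturable gain and absorption, whenever the absorber allows a pulse on a stable background. The stable pulses occupy the cusp (31), which issues from the Maxwell point of the purely dissipative model. For a general bistable GL equation with $B\ne0$, the condition $B>0$ is necessary and sufficient for the branch to contain stable pulses. When it holds, stability extends from the saddle-node bifurcation to infinite width.

The proof gives no numerical value for $\varepsilon_0$, and it does not exclude other solutions, such as multi-humped pulses. The antisymmetric and Hopf borders of Ref. [1] lie at stronger dispersion and remain numerical results.
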